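\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CP}{{\mathbb C}{\mathbb P}}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\step}[1]{\vskip12pt\noindent{\it #1}\par\nobreak\noindent}
\newtheorem{lemma}{Lemma}

\title{\bf Wrapped NS Five-Branes\\[0.3cm] on the Whole Coulomb Branch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct the backgrounds of Neveu-Schwarz five-branes wrapped on a complex
projective space, or on any K\"ahler-Einstein Fano manifold, at an arbitrary
point of the Coulomb branch. The size of the wrapped cycle is a non-negative
subharmonic function on the transverse plane. We prove that every continuous
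function of this kind with sources in a bounded region determines exactly one
supersymmetric solution, both in the near-horizon limit and before it is taken.
The solutions depend continuously on the five-brane distribution, and their
singularities are always of the good type. A duality argument then identifies
the target space of the Hori-Kapustin world-sheet theory for all values of its
moduli: the five-branes lie on the curve $|P(w)|=1$, where $P$ is the
Seiberg-Witten polynomial. This extends the relation between the world-sheet
theory and supergravity from one line in the moduli space to all of it.
\end{abstract}

\section{Introduction and Summary}

Neveu-Schwarz five-branes supply some of the few holographic dualities whose
string side can be studied on the world-sheet \cite{LST,CHS,ABKS}. For flat
five-branes the geometry is known at every point of the moduli space, since it
is governed by a harmonic function and sources can be superposed. When the
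branes wrap a curved cycle the equations become non-linear, and only very
symmetric vacua have been accessible.

The basic example consists of $m$ five-branes on the $\CP^1$ of Eguchi-Hanson
space. At low energies it gives ${\mathcal N}=2$ $SU(m)$ super-Yang-Mills
theory, whose vacua are labelled by polynomials
\begin{equation}
P(w)=w^m+\sum_{\ell=0}^{m-2}u_\ell\,w^\ell .
\end{equation}
Near-horizon solutions with the five-branes on a ring were found in
Refs.~\cite{GKMW,BCZ}. Ref.~\cite{BCZ} also found a family with a linear
distribution of vevs, and Ref.~\cite{GKMW} asked for more general ones.

Hori and Kapustin \cite{HK} constructed the world-sheet theory of five-branes
on $\CP^{n-1}$ for $n=2,3$. Its mirror is the $\ZZ_m$ orbifold of the
Landau-Ginzburg model
\begin{equation}\label{LG}
W=\e^{-mZ}\sum_{i=1}^n\e^{-Y_i}+X^m
+\sum_{\ell=0}^{m-2}u_\ell\,\e^{-(m-\ell)Z}X^\ell,
\qquad \sum_{i=1}^nY_i=0 .
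\end{equation}
They showed that along the line $P=w^m+u_0$ this theory describes the ring
solutions and resolves their naked singularity. They left open what a generic
deformation does to the five-brane geometry.

Later work rewrote the ring solutions in coordinates adapted to the Calabi-Yau
space \cite{DLM} and treated other cycles \cite{Naka,ACR,CL}. The closest to
ours is Ref.~\cite{Paredes}, which obtained the partial differential equation
for rotationally symmetric configurations on $\CP^1$ and studied it numerically
in the presence of flavor branes. Existence theorems are available for the
${\mathcal N}=1$ backgrounds that depend on a single variable \cite{FG}. As far
as we know, no solution has been constructed for a general point of the Coulomb
branch. Nor have the ring solutions been continued out of the near-horizon
region, a problem raised for wrapped branes in general in Ref.~\cite{G}.

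We solve both problems. Let the five-branes wrap a K\"ahler-Einstein Fano
manifold $F$ of dimension $n-1$ inside its canonical bundle. Let $x$ be the
squared norm in the fiber and $w$ the coordinate on the transverse plane. The
background is encoded in the size $y(w,x)$ of $F$, which obeys
\begin{equation}\label{intropde}
\partial_w\partial_{\bar w}\,y+x\,\partial_x\!\left(y^{n-1}\partial_xy\right)=0,
\qquad \e^{2\Phi}\propto y^{n-1}\partial_x y .
\end{equation}
We prove that a solution with positive metric exists and is unique once two data
are given: the profile $f(w)=y(w,0)$ and the limit of the string coupling at
infinity. The profile can be any continuous non-negative subharmonic function
whose sources, the five-branes, lie in a bounded region. No symmetry in the
$w$-plane and no smallness are assumed. The main point of the proof is that $y^n$
is concave in $x$. This restores the superposition principle as an inequality.

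We then rewrite (\ref{LG}) as a linear sigma model with the field-dependent
Fayet-Iliopoulos parameter $n\log P(w)$. It selects the profile
\begin{equation}\label{fP}
f_P(w)=\max\left\{0,\ \log|P(w)|^2\right\}.
\end{equation}
Thus the five-branes lie on the curve $|P|=1$, and the cycle has zero size
inside it. This is the enhan\c con \cite{JPP} of a general vacuum. We prove that
the corresponding geometries converge at large $m$, and that every near-horizon
solution in our class is such a limit.

The two parts have different status. The statements about (\ref{intropde}) are
theorems, although the solutions are not given in closed form. Their
identification with the infrared limit of (\ref{LG}) is a physical argument of
the kind used in Ref.~\cite{HK}, and we state its assumptions.

Section~\ref{sec:geom} sets up the geometry and states the theorem.
Section~\ref{sec:LSM} contains the world-sheet argument. The theorem is proved
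in Sections~\ref{sec:comp}--\ref{sec:sing}, and Section~\ref{sec:large} treats
the large $m$ limit. Our units are $\alpha'=1$. We write
$\Delta=\partial_w\partial_{\bar w}$ and $u_+=\max\{u,0\}$.

\section{Five-Branes Wrapped on a Fano Manifold}\label{sec:geom}

Let $F$ be a compact K\"ahler-Einstein manifold of complex dimension
$n-1\geq1$, with metric $\dd s_F^2=g_{i\bar j}\dd\zeta^i\dd\bar\zeta^j$
normalized by $g_{i\bar j}=-\partial_i\partial_{\bar j}\log\det g$. For $n=2$ it
is $\CP^1$. For $n=3$ it is $\CP^2$, $\CP^1\times\CP^1$, or one of the del Pezzo
surfaces $dP_3,\dots,dP_8$ \cite{Tian}. Our analysis holds for every $n\geq2$.
Let $q$ be the fiber coordinate of the canonical bundle of $F$, and put
$x=|q|^2/\det g$.

We use the following result \cite{GHR,Buscher,HLRUZ}. A real function $\cK$ of
chiral coordinates $\phi^a$ and a twisted chiral coordinate $w$ defines a
$(2,2)$ sigma model with
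$$
\dd s^2=\cK_{a\bar b}\,\dd\phi^a\dd\bar\phi^b-\cK_{w\bar w}\,\dd w\dd\bar w,
\qquad B={\rm Re}\left(\cK_{a\bar w}\,\dd\bar w\wedge\dd\phi^a\right).
$$
If the metric is positive and $\det\cK_{a\bar b}=-\cK_{w\bar w}$, these fields
and the dilaton $\e^{2\Phi}\propto\det\cK_{a\bar b}$ form a supersymmetric
solution of Type II supergravity.

Take $\phi^a=(\zeta^i,q)$ and $\cK=\cK(w,x)$. For $F=\CP^{n-1}$ this is the
general $U(n)$-invariant potential. Put $y=x\cK_x$ and
$\eta={\rm Im}\,\partial\log x$. Since $\partial\bar\partial\log x$ is the
metric of $F$, the chiral part of the metric is
$y\,\dd s_F^2+xy_x|\partial\log x|^2$. Its determinant is
\begin{equation}
H=y^{n-1}y_x .
\end{equation}
Up to a gauge transformation of $B$, the background is therefore
\begin{equation}\label{bg}
\begin{split}
\dd s^2&=y\,\dd s_F^2+y_x\left(\frac{\dd x^2}{4x}+x\eta^2\right)
+H\,\dd w\dd\bar w,\\
B&={\rm Im}(y_w\dd w)\wedge\eta,\qquad \e^{2(\Phi-\Phi_0)}=H .
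\end{split}
\end{equation}
Applying $x\partial_x$ to $H=-\Delta\cK$ gives
\begin{equation}\label{pde}
\cE[y]\equiv\Delta y+\frac{x}{n}\,\partial_x^2(y^n)=0 .
\end{equation}
Conversely, if $y$ obeys (\ref{pde}), then
$\cK=\int_1^xy\,\dd x/x+\cK_1(w)$ with $\Delta\cK_1=-H(w,1)$ obeys
$H=-\Delta\cK$. For $n=2$ and rotational symmetry, (\ref{pde}) is Eq.~(2.20) of
Ref.~\cite{Paredes}.

By a {\it solution} we mean a function $y$ that is continuous for $x\geq0$ and,
for $x>0$, is smooth and satisfies (\ref{pde}) with $y>0$ and $H>0$. Its
{\it profile} is $f(w)=y(w,0)$. For example, $y^n=f^n+nhx$ with constant $f$ and
$h$ is Calabi's Ricci-flat metric \cite{Calabi} times the plane. For $f=0$ it is
a cone, which is $\CC^n/\ZZ_n$ when $F=\CP^{n-1}$.

Every profile is non-negative and subharmonic. To see the second property, let
$\chi(w)\geq0$ be a test function and $I(x)=\int H\chi\,\dd^2w\geq0$. By
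(\ref{pde}), $xI'(x)\to-\int f\Delta\chi\,\dd^2w$ as $x\to0$. If this limit were
positive, $I$ would tend to $-\infty$.

The profile records where the five-branes are. Fix a point of $F$, and a domain
$A\subset\CC$ near whose boundary the fields are regular. The flux of $\dd B$
through the boundary of $\{w\in A,\ x\leq x_0\}$ is
$2\pi\oint_{\partial A}{\rm Im}(f_w\dd w)$. A five-brane carries flux $4\pi^2$,
so the five-brane density is
\begin{equation}\label{mu}
\mu=\frac1\pi\,\Delta f\,\dd^2w .
\end{equation}

We call $f$ {\it admissible} if it is continuous, non-negative, subharmonic and
non-constant, and $\mu$ has compact support. Let $m$ be the total mass of $\mu$.
The function $f-\int\log|w-w'|^2\dd\mu(w')$ is harmonic on $\CC$ and has a
logarithmic lower bound, so it is constant. Hence $m>0$ and
\begin{equation}\label{fasy}
f=m\log|w|^2+{\rm const}+o(1),\qquad |w|\to\infty .
\end{equation}

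\vskip8pt\noindent{\bf Theorem.} {\it Let $f$ be admissible and $h\geq0$.
\begin{enumerate}
\item[(i)] There is exactly one solution $y_{f,h}$ with profile $f$ such that
$H\to h$ as $|w|+x\to\infty$.
\item[(ii)] For any two sets of data,
\begin{equation}\label{stab}
y_{f',h'}\leq y_{f,h}+\sup(f'-f)_++\big(n(h'-h)_+\,x\big)^{1/n}.
\end{equation}
\item[(iii)] $H$ is non-increasing in $x$. Where $f$ is positive and harmonic,
the background extends smoothly over $x=0$. Where $f$ vanishes identically,
$y/x^{1/n}$ is a smooth positive function of $w$ and $x^{1/n}\geq0$. For
$F=\CP^{n-1}$ the background there is a $\ZZ_n$ quotient of a smooth one.
\item[(iv)] If $h=0$, then $\Phi+y/2m$ is bounded outside a compact set.
\end{enumerate}}

For $h>0$ the metric approaches Calabi's, fibered over the plane with size
$f(w)$. For $h=0$ we have the near-horizon geometry, with a linear dilaton by
(iv). Part (ii) shows that the second is the limit of the first as $h\to0$.

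A non-negative harmonic function on a disc is either positive or zero, so (iii)
covers every point off the support of $\mu$. On the support, (iii) says that the
Einstein frame component $|g_{00}|\propto H^{-1/4}$ does not grow as $x$
decreases to zero. The singularities are therefore good in the sense of
Ref.~\cite{MN}.

\section{Linear Sigma Model on the Coulomb Branch}\label{sec:LSM}

In this section $F=\CP^{n-1}$, and we regard the fields in (\ref{LG}) as twisted
chiral. We first find a gauge theory dual to (\ref{LG}), and then read off its
profile.

\step{Step 1}
The orbifold group acts freely, by $Z\to Z-2\pi i/m$ and $X\to\e^{2\pi i/m}X$.
Coordinates on the quotient are $w=\e^ZX$ and $T=mZ$, with $T\sim T+2\pi i$. In
these variables
\begin{equation}\label{LG2}
W=\e^{-T}\Big(\sum_{i=1}^n\e^{-Y_i}+P(w)\Big).
\end{equation}
Where $P\neq0$, put $\hat Y_i=T+Y_i$ and $\hat Y_0=T-\log P(w)$. Then
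\begin{equation}
W=\sum_{i=0}^n\e^{-\hat Y_i},\qquad
\sum_{i=1}^n\hat Y_i-n\hat Y_0=n\log P(w).
\end{equation}

According to Ref.~\cite{HV}, a $U(1)$ theory with chiral fields of charges $Q_i$
and FI-theta parameter $t$ is dual, up to D-terms, to the model
$W=\sum\e^{-\hat Y_i}$ with $\sum Q_i\hat Y_i=t$. We apply this duality with $w$
as a spectator. The kinetic terms of $Z$ and $X$ allow it, since they are
invariant under shifts of ${\rm Im}\,T$ at fixed $w$. The result is a $U(1)$
theory with chiral fields $\Phi_1,\dots,\Phi_n,Q$ of charges $1,\dots,1,-n$, a
neutral twisted chiral field $w$, and the twisted superpotential
\begin{equation}\label{Wt}
\widetilde W=-t(w)\Sigma,\qquad t(w)=n\log P(w).
\end{equation}
Field-dependent FI terms as a source of five-brane flux were studied in general
in Ref.~\cite{CMS}. The zeros of $P$ are singular only in this description, as
(\ref{LG2}) shows.

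\step{Step 2}
The D-term equation is
\begin{equation}
\sum_{i=1}^n|\Phi_i|^2-n|Q|^2=n\log|P(w)| .
\end{equation}
Integrating out the vector multiplet gives a $U(n)$-invariant sigma model with
a potential $\cK(w,x)$. Over a point with $|P|<1$ the quotient is
$\CC^n/\ZZ_n$, so the profile vanishes.

Over a point with $|P|>1$ the quotient is the canonical bundle of $\CP^{n-1}$. A
world-sheet wrapping a line in its zero section has action ${\rm Re}\,t$. The
metric $f\,\dd s_F^2$ is $nf$ times the Fubini-Study metric, so the line has area
$\pi nf$ and the action is $nf/2$. Hence $f=\log|P|^2$, and we obtain the
profile (\ref{fP}).

The function $f_P$ is admissible. Its density (\ref{mu}) is $\dd\arg P/2\pi$ on
the curve $|P|=1$. The total charge is exactly $m$, which checks the
normalization just obtained from the instanton action.

\vskip12pt
The potential found in this way does not solve the beta-function equations, and
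it flows. Perturbative counterterms do not change the periods of the K\"ahler
form at fixed $w$, so they preserve the profile. We now make two assumptions
that parallel those of Ref.~\cite{HK}: the D-terms ignored in the duality are
irrelevant, and at large $m$ the flow ends at a background of the form
(\ref{bg}). The string coupling of (\ref{LG}) vanishes at infinity, because its
dilaton is $-{\rm Re}\,Z$ \cite{HK}. By part (i) of the theorem there is
exactly one possible end-point:
\begin{equation}\label{ident}
y=y_{f_P,0}.
\end{equation}
Part (iv) gives a second check. The duality identifies
$n\,{\rm Re}\,T=\sum|\Phi_i|^2$ with $ny/2$, so $-y/2m$ is indeed
$-{\rm Re}\,Z$.

The world-sheet theory is singular when a non-compact branch of vacua opens up
\cite{Witten,HK}. The critical points of (\ref{LG2}) satisfy
$\e^{-Y_i}=\omega$ with $\omega^n=1$, together with $P(w)=-n\omega$ and
$P'(w)=0$, while $T$ is arbitrary. Such a branch exists only when $P^n-(-n)^n$
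has a multiple root. For $n=2$ this is the Seiberg-Witten discriminant, as
expected from Ref.~\cite{HK}. For all other $P$, the naked singularity of
(\ref{ident}) is resolved on the world-sheet.

\section{Comparing Solutions}\label{sec:comp}

We now prove the theorem. Nothing from Section~\ref{sec:LSM} is used. This
section provides a comparison principle and a supply of functions to compare
with.

\subsection{The Comparison Principle}

A {\it box} is a set $D=\{|w-w_0|<R,\ x_1<x<x_2\}$ with $x_1\geq0$.

\begin{lemma}\label{comp}
Let $y_1,y_2$ be smooth in a box $D$ and continuous on its closure, with $y_2>0$
in $D$. Suppose that $y_1\leq y_2$ on $\partial D$, and that
$\cE[y_1]\geq\cE[y_2]$ wherever $y_1>y_2$. Then $y_1\leq y_2$ in $D$.
\end{lemma}

\noindent{\it Proof.} Put $\alpha=y_1-y_2$ and $\gamma=(y_1^n-y_2^n)/n$ where
$y_1>y_2$, and $\alpha=\gamma=0$ elsewhere. Both are continuous and vanish on
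$\partial D$. Kato's inequality \cite{Kato} states that
$\Delta u_+\geq1_{\{u>0\}}\Delta u$ as distributions for smooth $u$, and
likewise for $\partial_x^2$. Hence
$$
x^{-1}\Delta\alpha+\partial_x^2\gamma\geq0 .
$$

Let $\chi=R^2-|w-w_0|^2$ and $\theta=(x-x_1)(x_2-x)$. Choose a smooth convex
function $\Theta$ that vanishes below $1$ and has slope one above $2$. We test
the inequality against the product of $\epsilon\Theta(\chi/\epsilon)$ and
$\epsilon\Theta(\theta/\epsilon)$. The factor $1/x$ is harmless because
$\theta/x\leq x_2$. The terms containing $\Theta''$ have coefficients of order
$1/\epsilon$ on boundary strips of width of order $\epsilon$. There $\alpha$ and
$\gamma$ tend uniformly to zero, so these terms drop out as $\epsilon\to0$. What
remains is
$$
-\int_D\left(\alpha\theta/x+2\gamma\chi\right)\geq0,
$$
and thus $\alpha=0$. \hfill$\square$

\subsection{Superposition}

We call a positive function $y$ {\it concave} if $\partial_x^2(y^n)\leq0$. For a
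solution this means that $H$ is non-increasing in $x$.

\begin{lemma}\label{sum}
Let $z$ be a concave solution, $c(w)\geq0$ a harmonic function on some open set,
and $\epsilon\geq0$. Then
$$
\cE\big[z+c+(n\epsilon x)^{1/n}\big]\leq0,\qquad
\cE\big[z-(n\epsilon x)^{1/n}\big]\geq0,
$$
the second inequality holding where its argument is positive.
\end{lemma}

\noindent{\it Proof.} Write $\cE[y]=\Delta y+xy^{n-1}\cA[y]$, where
\begin{equation}
\cA[y]=y_{xx}+(n-1)y_x^2/y .
\end{equation}
Concavity means $\cA\leq0$. By the Cauchy-Schwarz inequality,
$\cA[y_1+y_2]\leq\cA[y_1]+\cA[y_2]$ for positive functions. Since $\cA$
annihilates $x^{1/n}$ and functions of $w$, adding either cannot increase $\cA$.

For $y=z+c+(n\epsilon x)^{1/n}$ we thus have $\cA[y]\leq\cA[z]\leq0$ and
$y\geq z$. Hence $y^{n-1}\cA[y]\leq z^{n-1}\cA[z]$. For
$y=z-(n\epsilon x)^{1/n}>0$ we have $\cA[y]\geq\cA[z]$ and $y\leq z$. Hence
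$y^{n-1}\cA[y]\geq y^{n-1}\cA[z]\geq z^{n-1}\cA[z]$. In both cases
$\Delta y=\Delta z$. \hfill$\square$

\subsection{Ring Solutions}

The solutions of Refs.~\cite{GKMW,BCZ,HK} will serve as barriers, so we must
check that they are concave. For $M,r>0$ and $\sigma\geq0$, put
$$
a(z)=r^2\e^{(z-\sigma)/M},\qquad
b(z)=\frac1M\int_\sigma^zs^{n-1}\e^{(s-z)/M}\dd s .
$$
Thus $Ma'=a$ and $Mb'=z^{n-1}-b$. With $\varrho=|w|^2$, define $z(w,x)$ by
\begin{equation}\label{ring}
x=b(z)\big(a(z)-\varrho\big),\qquad
z\geq z(w,0)=\sigma+M\big(\log(\varrho/r^2)\big)_+ .
\end{equation}
The $z$-derivative of $b(a-\varrho)$ is $N/M$, where
$N=z^{n-1}(a-\varrho)+b\varrho$ is positive for $z>z(w,0)$. So $z$ is well
defined and continuous, and for $x>0$ it is smooth with
$$
z_x=M/N,\qquad z_\varrho=bz_x>0,\qquad H=Mz^{n-1}/N .
$$

To verify (\ref{pde}), let $\vartheta=b\varrho/N$. Then
$\varrho z_\varrho=M\vartheta$ and $xH=Mb(1-\vartheta)$, so
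$$
\cE[z]=(\varrho z_\varrho)_\varrho+(xH)_x-H
=M(\vartheta_\varrho-b\vartheta_x)+Mb'z_x(1-\vartheta)-H .
$$
The operator $\partial_\varrho-b\partial_x$ differentiates at fixed $z$, which
gives $\vartheta_\varrho-b\vartheta_x=abz^{n-1}/N^2$. Therefore
$$
\cE[z]=\frac{Mz^{n-1}}{N^2}\Big(ab+(z^{n-1}-b)(a-\varrho)-N\Big)=0 .
$$

Next,
\begin{equation}\label{kappa}
\frac MH=a-\varrho+\varrho\kappa,\qquad
\kappa=\frac b{z^{n-1}}
=\frac1M\int_0^{z-\sigma}\Big(1-\frac sz\Big)^{n-1}\e^{-s/M}\dd s .
\end{equation}
The function $\kappa(z)$ increases from $0$ to $1$, and $a(z)$ increases too.
Hence $H$ decreases in $x$, and $z$ is concave. At infinity $z\to\infty$, and
$H\leq M/(\kappa a)\to0$. Since $b\to\infty$, Eq.~(\ref{ring}) also shows that
$z$ grows at most like $\log(\varrho+x)$.

We call $z$ the ring solution with parameters $(M,\sigma,r)$. It can be centered
at any point. For $M=m$, the coordinates $(Y,\rho)$ of Ref.~\cite{HK} are given
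by $Y=nz/2$ and $\varrho=a\sin^2\!\rho$.

\subsection{A Bound on the String Coupling}

\begin{lemma}\label{Hbound}
Let $y$ be a concave solution whose profile $f$ is harmonic near the disc
$|w-w_0|\leq2r$. Let $\sigma$ be the minimum of $f$ on this disc, and $y_*$ the
maximum of $y$ over the disc for $0\leq x\leq L$. If $M>0$ satisfies
\begin{equation}\label{Mcond}
M\geq y_*-\sigma,\qquad
\frac M{r^2}\geq\e^{(y_*-\sigma)/M}\,\frac{y_*^n-\sigma^n}{nL},
\end{equation}
then for all $x>0$
$$
H(w_0,x)\leq\big(f(w_0)/\sigma\big)^{n-1}M/r^2 .
$$
If $\sigma=0$, so that $f$ vanishes on the disc, the ratio is read as $1$.
\end{lemma}

\noindent{\it Proof.} Let $z$ be the ring solution $(M,\sigma,r)$ centered at
$w_0$. On its axis, (\ref{ring}) reads
\begin{equation}\label{axis}
x=\frac{r^2}M\int_\sigma^zs^{n-1}\e^{(s-\sigma)/M}\dd s .
\end{equation}
We compare $y$ with $z+f-\sigma$ on the box over the disc with $0<x<L$. On the
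bottom, $z+f-\sigma\geq f$. On the side, $z\geq\sigma+M\log4\geq y_*$. On the
top, $z\geq z(w_0,L)\geq y_*$ by (\ref{Mcond}) and (\ref{axis}).
Lemmas~\ref{comp} and \ref{sum} give $y\leq z+f-\sigma$.

At $w=w_0$ and $x\leq L$, this and (\ref{axis}) imply
$$
\frac{y^n-f^n}n\leq\int_\sigma^z(s+f-\sigma)^{n-1}\dd s
\leq\Big(\frac f\sigma\Big)^{n-1}\frac{Mx}{r^2}.
$$
This bounds the limit of $H$ as $x\to0$, and $H$ is non-increasing.
\hfill$\square$

\section{Construction of the Background}\label{sec:exist}

Here we prove parts (i) and (ii). We shall use the following remark. If a
solution has profile $f$ and $H\to h$ at infinity, then integration in $x$ gives
\begin{equation}\label{mean}
\frac{y^n-f^n}{nx}\to h\qquad\mbox{as }|w|+x\to\infty .
\end{equation}

By (\ref{fasy}) we can fix a ring solution $z_0$ with $M=m$ and $\sigma=0$ whose
profile $f_0$ satisfies $f_0\leq f\leq f_0+C$ for some constant $C$.

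\step{Step 1: Approximate solutions}
Mollifying $f$ and adding $1/k$, we obtain smooth subharmonic functions $f_k$
with $f+1/k\leq f_k\leq f+2/k$. Put
$$
h_k=h+1/k,\qquad g_k=(f_k^n+nh_kx)^{1/n}.
$$
As a convex increasing function of $f_k$, $g_k$ is subharmonic in $w$. Also
$g_k^n$ is linear in $x$, so $\cE[g_k]\geq0$.

We have $z_0<g_k$ at $x=0$, and also near infinity by (\ref{mean}) for $z_0$.
We can therefore choose boxes $D_k=\{|w|<R_k,\ \delta_k<x<L_k\}$, with
$\delta_k>0$, that exhaust the half-space and have $z_0\leq g_k$ on
$\partial D_k$.

We solve $\cE[y_k]=0$ in $D_k$ with $y_k=g_k$ on $\partial D_k$. Let
${\mathcal S}$ be the set of continuous functions on $\overline{D}_k$ with
values between the minimum and maximum of $g_k$. For $u\in{\mathcal S}$, the
linear equation
\begin{equation}\label{div}
x^{-1}\Delta y+\partial_x(u^{n-1}y_x)=0
\end{equation}
is uniformly elliptic and in divergence form. It has a unique weak solution with
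boundary values $g_k$. This solution lies in ${\mathcal S}$, and its $W^{1,2}$
and H\"older norms are bounded independently of $u$
\cite[Theorems 8.1, 8.3 and 8.29]{GT}. The map $u\mapsto y$ is thus compact, and
it is continuous by uniqueness. Schauder's theorem gives a fixed point $y_k$,
which is smooth in $D_k$ by the interior Schauder estimates.

Let $z$ be any ring solution and $c\geq0$ any constant with
$f\leq z(\cdot,0)+c$. Since $g_k\leq f_k+(nh_kx)^{1/n}$, Lemmas~\ref{comp} and
\ref{sum} give
\begin{equation}\label{kbounds}
\max\{z_0,g_k\}\leq y_k\leq z+c+2/k+(nh_kx)^{1/n}.
\end{equation}

\step{Step 2: Concavity}
We show that $y=y_k$ is concave, by a variant of Korevaar's concavity maximum
principle \cite{Korevaar}. For $x_1,x_2\in[\delta_k,L_k]$ and
$\lambda\in[0,1]$, put $x_0=\lambda x_1+(1-\lambda)x_2$ and
$$
\Psi=\big(\lambda\,y(w,x_1)^n+(1-\lambda)\,y(w,x_2)^n\big)^{1/n}-y(w,x_0).
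$$
Suppose that $\Psi$ is positive somewhere. For small $\epsilon>0$, the maximum
of $\Psi+\epsilon|w|^2$ is then attained at a point where $\Psi>0$. At this point
$|w|<R_k$, because $y^n$ is linear in $x$ on the side of the box. We may also
assume $x_1<x_0<x_2$. Let $l(x)$ be the linear function that agrees with $y^n$
at $x_1$ and $x_2$, and put $p=l^{1/n}$.

First vary $\lambda$. The function $p-y$ has a positive maximum at $x_0$, so
there $p>y$, $p_x=y_x$ and $p_{xx}\leq y_{xx}$. Hence $\cA[y]\geq\cA[p]=0$, and
the equation gives
$$
\Delta y(w,x_0)\leq0 .
$$

Next vary $x_1$ or $x_2$ at fixed $x_0$. This cannot raise the value of the
chord at $x_0$. So the graph of $y^n$ lies below $l$ and touches it at $x_1$
and $x_2$. If $x_i$ is an interior point, then $\partial_x^2(y^n)\leq0$ there.
If it is an end-point, then $y(\cdot,x_i)=g_k(\cdot,x_i)$. In either case
$$
\Delta y(w,x_i)\geq0,\qquad i=1,2 .
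$$

The first term of $\Psi$ is a convex increasing function of $y(w,x_1)$ and
$y(w,x_2)$. It follows that $\Delta(\Psi+\epsilon|w|^2)\geq\epsilon$, which is
impossible at an interior maximum. Thus $\Psi\leq0$, and $y_k$ is concave.

\step{Step 3: The limit}
On a compact subset of $\{x>0\}$, (\ref{kbounds}) bounds $y_k$ between positive
constants. So (\ref{div}) with $u=y_k$ is elliptic there uniformly in $k$. By
the interior H\"older estimate \cite[Theorem 8.24]{GT} and the Schauder
estimates, a subsequence converges with all derivatives. The limit $y$ is
concave, obeys (\ref{pde}), and satisfies
\begin{equation}\label{bounds}
\max\big\{z_0,(f^n+nhx)^{1/n}\big\}\leq y\leq z_0+C+(nhx)^{1/n}.
\end{equation}
Since $y^n$ is concave and tends to infinity with $x$, we have $H>0$. Since
$y^n/nx\to h$ as $x\to\infty$, we also have $H\geq h$.

It remains to check the boundary value. Given $w_0$ and $\epsilon>0$, put
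$\sigma=f(w_0)+\epsilon$. Choose $r$ such that $f\leq\sigma$ for
$|w-w_0|\leq2r$. For large $M$, the profile of the ring solution $z$ with
parameters $(M,\sigma,r)$ and center $w_0$ is at least $f$ everywhere, by
(\ref{fasy}). Then (\ref{kbounds}) gives $f\leq y\leq z+(nhx)^{1/n}$. The right
side tends to $f(w_0)+\epsilon$ at $(w_0,0)$. So $y$ is continuous up to $x=0$,
and it is a solution with profile $f$.

\step{Step 4: The coupling at infinity}
Concavity gives $h\leq H\leq y^n/nx$. By (\ref{bounds}), $H\to h$ as
$x\to\infty$, uniformly for bounded $w$.

For $|w_0|\to\infty$ we apply Lemma~\ref{Hbound} with $r=|w_0|/4$ and $L=r$. By
(\ref{fasy}), $f(w_0)/\sigma\to1$. By (\ref{bounds}),
$y_*\leq(nhr)^{1/n}+O(\log r)$. Thus for any $h'>h$ the value $M=h'r^2$
satisfies (\ref{Mcond}) once $r$ is large. It follows that
$H(w_0,x)\leq h'+o(1)$, uniformly in $x$. Hence $H\to h$ at infinity, which
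completes the proof of existence.

\step{Step 5: Uniqueness and continuity}
Let $y$ be the solution just constructed. Let $y'$ be any solution with profile
$f'$ and $H'\to h'$; we do not assume that it is concave. Suppose that
$c=\sup(f'-f)_+$ is finite, and take $\epsilon>(h'-h)_+$. At $x=0$, and by
(\ref{mean}) outside a compact set,
$$
y'\leq\big((f+c)^n+n(h+\epsilon)x\big)^{1/n}
\leq(f^n+nhx)^{1/n}+c+(n\epsilon x)^{1/n}.
$$
By (\ref{bounds}) the right side is at most $y+c+(n\epsilon x)^{1/n}$.
Lemmas~\ref{comp} and \ref{sum}, applied on a large box, extend the inequality
$y'\leq y+c+(n\epsilon x)^{1/n}$ to the whole half-space. Letting $\epsilon$
decrease gives (\ref{stab}). In particular $y'\leq y$ when the data agree.

When the data agree, (\ref{mean}) also gives $y^n\leq y'^{\,n}+n\epsilon x$
outside a compact set, for any $\epsilon>0$. So $y-(n\epsilon x)^{1/n}\leq y'$
there and at $x=0$. Lemma~\ref{comp} and the second half of Lemma~\ref{sum}
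extend this inequality everywhere. Hence $y\leq y'$, and parts (i) and (ii) are
proved.

\section{Singularities and Asymptotics}\label{sec:sing}

\subsection{The Zero Section}

The first assertion of part (iii) is the concavity established above. Now let
$f$ be harmonic near $w_0$. Near $(w_0,0)$, $H$ is bounded above by
Lemma~\ref{Hbound}. It is bounded below by a positive constant because
$H(w,x)\geq H(w,1)$ for $x\leq1$. We remove the degeneracy of (\ref{pde}) by
lifting it to a space of higher dimension.

Suppose first that $f>0$. Write $y=f+xv$ and $x=|\xi|^2$, with $\xi\in\CC^2$.
The function $G=((f+xv)^n-f^n)/nx$ is a polynomial in $f$, $x$ and $v$, and
$\partial G/\partial v=y^{n-1}$. On functions of $x$, the Laplacian
$\Delta_\xi=\sum\partial_{\xi_a}\partial_{\bar\xi_a}$ equals
$x\partial_x^2+2\partial_x$. So (\ref{pde}) becomes
\begin{equation}\label{lift1}
\Delta v+\Delta_\xi G=0 .
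\end{equation}

Suppose instead that $f\equiv0$. Write $y=\tau v$ and $\tau=x^{1/n}=|\xi|^2$,
with $\xi\in\CC^{n+1}$. Now $\Delta_\xi=\tau\partial_\tau^2+(n+1)\partial_\tau$,
and (\ref{pde}) becomes
\begin{equation}\label{lift2}
\Delta v+n^{-3}\Delta_\xi(v^n)=0 .
\end{equation}

In both cases the bounds on $H$ place $v$ between positive constants. Both
equations have the form ${\rm div}({\bf a}\nabla v+{\bf b})=0$ for $\xi\neq0$.
The coefficients are bounded smooth functions of $(w,\xi,v)$, and ${\bf a}$ is
uniformly positive.

The set $\xi=0$ has codimension at least four, so it can be cut out by functions
whose Dirichlet energy tends to zero. Testing against $v$ times the square of a
cutoff shows that $v\in W^{1,2}_{\rm loc}$. The same cutoffs then show that the
equation holds weakly across $\xi=0$. The H\"older and Schauder estimates make
$v$ smooth in $(w,\xi)$. Being radial, it is a smooth function of $w$ and
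$|\xi|^2$.

In the first case, $\cK$ is $f\log|q|^2$ plus a smooth function. As $f$ is
harmonic, the term $f\log|q|^2$ contributes to neither the metric nor $\dd B$.
Also $y$, $y_x$ and $H$ are positive at $x=0$. So the background is smooth and
non-degenerate there.

In the second case, for $F=\CP^{n-1}$, $\tau$ is a multiple of the squared
radius on $\CC^n/\ZZ_n$. Since $\cK_\tau=nv$ is smooth and positive, as is
$H=v^{n-1}(v+\tau v_\tau)/n$, the background lifts to a smooth one on
$\CC^n\times\CC$. This proves (iii).

\subsection{The Linear Dilaton}

Let $h=0$, so that $z_0\leq y\leq z_0+C$. Let $a$ and $b$ be the functions that
define $z_0$. For large $s$, (\ref{kappa}) gives
$s^{n-1}/2\leq b(s)\leq s^{n-1}$. Since $a(s)\propto\e^{s/m}$, part (iv) says
that $Ha(z_0)$ lies between positive constants near infinity.

We first sharpen Step 4. Apply Lemma~\ref{Hbound} with $r=|w_0|/4$ and
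$L=r^2\sigma^{n-1}$. Since $\sigma=m\log r^2+O(1)$, there is a constant $C_1>0$
with $a(\sigma+C_1)\geq38r^2$. On the box $|w|\leq6r$, so (\ref{ring}) gives
$z_0\leq\sigma+C_1$ there. Thus $y_*-\sigma$ is bounded, and (\ref{Mcond}) holds
with $M$ independent of $w_0$. We conclude that
\begin{equation}\label{decay}
H\leq C_2/|w|^2\qquad\mbox{for large }|w| .
\end{equation}

Now take a point $(w,x)$ where $s=z_0(w,x)$ is large. Let $x'>x$ be the point
over the same $w$ at which $z_0=s+C+1$. Then $y(x')\geq y(x)+1$, and concavity
gives
$$
H(x)\geq\frac{y(x')^n-y(x)^n}{n(x'-x)}
\geq\frac{s^{n-1}}{a(s+C+1)\,b(s+C+1)} .
$$
This is the required lower bound.

If $a(s-1)<|w|^2$, the upper bound follows from (\ref{decay}). Otherwise there
is a point $x''\in[0,x)$ at which $z_0=s-1$. Since $b$ is increasing,
$x-x''\geq b(s)\big(a(s)-a(s-1)\big)$. Therefore
$$
H(x)\leq\frac{y(x)^n-y(x'')^n}{n(x-x'')}
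\leq\frac{(C+1)(s+C)^{n-1}}{(1-\e^{-1/m})\,a(s)\,b(s)} .
$$
This proves (iv), and with it the theorem.

\section{The Large $m$ Limit}\label{sec:large}

Uniqueness implies the scaling law
\begin{equation}\label{scale}
y_{\lambda f,\lambda h}(w,x)=\lambda\,y_{f,h}(w,\lambda^{1-n}x),
\end{equation}
under which the metric and the $B$-field are multiplied by $\lambda$. For a
profile of fixed shape, the curvature at a regular point is therefore of order
$1/m$. The profiles $f_P/m$ do not have a fixed shape, and they need not
converge uniformly. Nevertheless the geometries converge.

\vskip8pt\noindent{\bf Corollary.} {\it Let $P_m$ be monic polynomials of degree
$m\to\infty$ with roots in a fixed disc. Suppose that their normalized root
distributions converge weakly to $\nu$, and that
\begin{equation}\label{fnu}
f_\nu(w)=\Big(\int\log|w-w'|^2\,\dd\nu(w')\Big)_+
\end{equation}
is continuous. Then
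$$
m^{-1}\,y_{f_{P_m},0}(w,m^{n-1}x)\to y_{f_\nu,0}(w,x)
$$
with all derivatives, on compact subsets of $\{x>0\}$.}

\vskip8pt\noindent{\it Proof.} By (\ref{scale}) the left side is the solution
$y_m$ with profile $f_m=f_{P_m}/m$. Weak convergence gives $f_m\to f_\nu$ in
$L^1_{\rm loc}$. If the disc is $|w|\leq R$, then
$$
2\Big(\log\frac{|w|}{R+1}\Big)_+\leq f_m\leq2\big(\log(|w|+R)\big)_+ .
$$
By (\ref{stab}), $z_0\leq y_m\leq z_0+C$ for a fixed ring solution $z_0$ and a
fixed $C$. As in Step 3 of Section~\ref{sec:exist}, any subsequence has a
further subsequence converging to a concave function $y$ that obeys
(\ref{pde}). From $y_m\geq f_m$ we get $y\geq f_\nu$.

Each $f_m$ is bounded by its averages over discs. So, given $w_0$ and
$\epsilon$, we have $f_m\leq f_\nu(w_0)+\epsilon$ on a fixed disc about $w_0$
for all large $m$. A single ring barrier from Step 3 then bounds all these
$y_m$, by (\ref{stab}). Hence $y$ has profile $f_\nu$. Step 4 shows that
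$H\to0$, and uniqueness gives $y=y_{f_\nu,0}$. \hfill$\square$

\vskip8pt
Conversely, take any admissible $f$ of unit charge. The rescaling
$(w,x)\to(\lambda w,\lambda^2x)$ and translations of $w$ preserve (\ref{pde}).
With them we can remove the constant in (\ref{fasy}) and center $\mu$ at the
origin. Then $f=f_\mu$, and $\mu$ is a weak limit of centered root
distributions. So, up to these symmetries and (\ref{scale}), every near-horizon
solution in the theorem is a limit of the geometries (\ref{ident}).

For $P=w^m+u_0$ with $|u_0|^{1/m}$ fixed, $\nu$ is uniform on a circle. The
limit is the ring solution with $\sigma=(\log|u_0|^2)_+$ in the original units.
For $n=2$ and $u_0=\e^{t/2}$ with ${\rm Re}\,t>0$, this is the relation
$\sigma={\rm Re}\,t$ of Ref.~\cite{HK}.

A simple new example is $P=(w^2-c^2)^{m/2}$, with two stacks of five-branes. For
$|c|>1$ each stack is surrounded by its own enhan\c con. The two touch at
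$|c|=1$ and merge for $|c|<1$. By (\ref{stab}), $y$ varies continuously through
this transition.

The semi-classical profile (\ref{fP}) is not reliable where $\log|P|$ is of
order one. For $n=2$, instantons replace it by the quantum volume
$f_{SW}=2|{\rm Re}\,Y|$, evaluated on the Seiberg-Witten curve
$\e^Y+\e^{-Y}+P(w)=0$. The five-branes then lie on the cuts $P(w)\in[-2,2]$, as
is familiar for fractional branes \cite{BBCC}. This profile is also admissible.
With $\lambda=\e^{|{\rm Re}\,Y|}$ we have $\lambda-1\leq|P|\leq2\lambda$, so
$|f_{SW}-f_P|\leq\log4$. Part (ii) gives
\begin{equation}
\big|y_{f_{SW},h}-y_{f_P,h}\big|\leq\log4
\end{equation}
everywhere, for all $m$ and all $u_\ell$. Since $y$ is of order $m$, this
correction does not affect the limit, even at the Argyres-Douglas points.

\section{Concluding Remarks}

Wrapped five-branes of this type can be arranged in the transverse plane almost
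as freely as flat ones. The new constraint is that the size of the cycle must
stay non-negative. The world-sheet theory enforces it through the positive part
in (\ref{fP}).

Several questions remain. We have shown that the world-sheet flow has a unique
possible end-point of the form (\ref{bg}), but we have not proved that it
converges. The solutions with $h>0$ still lack a linear sigma model. Finally,
the reduction to three variables uses the K\"ahler-Einstein metric on $F$. For
surfaces without one, such as $dP_1$ and $dP_2$, one would have to solve the
full generalized Monge-Amp\`ere equation.

\end{document}
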